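\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Lower bounds for moments of $\zeta'(\rho)$]
{A short proof of sharp lower bounds for moments of $\zeta'(\rho)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, we give a short proof of Gao's sharp lower bound
for the $2k$-th moment of $\zeta'(\rho)$, for every real $k\ge 0$. The proof uses no
mean value of $\zeta$ or $\zeta'$. It applies unchanged to negative $k$, and shows
that the simple, well-separated zeros already give the bound.
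\end{abstract}

\maketitle

\section{Introduction}

Let $\rho$ run over the nontrivial zeros of the Riemann zeta function, listed with
multiplicity, and let $N(T)$ count those with $0<\Im(\rho)\le T$. This paper concerns
the discrete moments
\[
J_k(T)=\frac1{N(T)}\sum_{0<\Im(\rho)\le T}|\zeta'(\rho)|^{2k}.
\]
The order of magnitude predicted by S. M. Gonek \cite{Gonek89} and by D. Hejhal
\cite{Hejhal} is
\begin{equation}\label{conj}
J_k(T)\asymp_k(\log T)^{k(k+2)}.
\end{equation}

Under the Riemann hypothesis (RH), the case $k=1$ follows from an asymptotic formula
of Gonek \cite{Gonek84}, and the case $k=2$ is due to N. Ng \cite{Ng}. The upper bound
for all $k>0$ was obtained on RH by S. Kirila \cite{Kirila}, who sharpened a result of
M. B. Milinovich \cite{Mil}. Milinovich and Ng \cite{MN} gave a conditional proof of
the lower bound for positive integers $k$, and P. Gao \cite{Gao} treated all real
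$k\ge0$ on RH. For $k<0$, assuming also that all zeros are simple, the lower bound was
proved by W. Heap, J. Li and J. Zhao \cite{HLZ} for rational $k$, and by Gao and
L. Zhao \cite{GZ} in general.

Gao follows the method of W. Heap and K. Soundararajan \cite{HS}, which uses H\"older's
inequality and here requires two substantial estimates. The first is a twisted first
moment of $\zeta'(\rho)$. K. Benli, E. Elma and N. Ng \cite{BEN} point out that this
should be taken from their mean value theorem, whose proof involves stationary phase,
a combinatorial decomposition and the large sieve. The second, needed for $k\le1/2$,
is a bound for a twisted second moment. It is obtained by the method of A. J. Harper
\cite{Harper}, together with Milinovich's bound for the eighth moment.

We give a proof that needs neither estimate and has no division into ranges of $k$.
Write $\cF(T)$ for the set of simple zeros with $T<\Im(\rho)\le2T$ whose distance from
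every other zero is at least $1/(2\log T)$.

\begin{theorem}\label{main}
Assume RH. For every real $k$ and all sufficiently large $T$,
\[
\sum_{\rho\in\cF(T)}|\zeta'(\rho)|^{2k}\gg_k T(\log T)^{(k+1)^2}.
\]
In particular, $J_k(T)\gg_k(\log T)^{k(k+2)}$ for every real $k\ge0$.
\end{theorem}

The second assertion is Gao's theorem. For $k<0$ the first contains the lower bounds of
\cite{HLZ,GZ}. With Kirila's upper bound, which plays no part in our proof, one
recovers the following consequence, also stated in \cite{Gao}.

\begin{corollary}
On RH, \eqref{conj} holds for every real $k\ge0$.
\end{corollary}

The idea is as follows. At a zero that is well separated from the others,
$|\zeta'(\rho)|$ is usually comparable to $|e^{P(\rho)}|\log T$, where $P$ is a short
sum over primes. We weight the zeros by $|A(\rho)|^2$, where $A$ is a short Dirichlet
polynomial imitating $e^{kP}$. The argument of H. L. Montgomery \cite{Mont} for simple
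zeros is driven by primes too large to occur in $A$, so it survives the weighting. Thus
well-separated zeros carry a positive proportion of the weight, and we sum over them.

Most of these ingredients have a history. The approximation of $\log|\zeta'(\rho)|$ by
a sum over primes underlies the central limit theorems of Hejhal \cite{Hejhal} and
F. \c{C}i\c{c}ek \cite{Cicek}, where a spacing hypothesis is assumed. H. M. Bui,
A. Florea and Milinovich \cite{BFM} bound negative moments from above on sets like
$\cF(T)$, and Y. Lamzouri \cite{Lam} counts such zeros by pair correlation. Weights
$|A|^2$ were used in the study of gaps between zeros by Montgomery and A. M. Odlyzko
\cite{MO}, and S. Inoue \cite{Inoue} combined them with pair correlation for that
purpose; see also the twisted pair correlation of A. Fazzari and M. Gerspach \cite{FG}.
Building $A$ from blocks of primes comes from \cite{Harper,RS,HS}. In place of the
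truncated exponentials used there we take binomials $(1+z/n)^n$, which obey an upper
bound valid for every complex $z$.

\section{Preliminaries}

From now on RH is assumed, $T$ is large and $L=\log T$. Zeros are written
$\rho=\half+i\gamma$ and $\rho'=\half+i\gamma'$. The letter $p$ denotes a prime,
$q$ and $q'$ denote prime powers, and the von Mangoldt function $\Lambda$ is taken to
vanish off the integers. For a Dirichlet polynomial $F(s)=\sum_{n\le X}f(n)n^{-s}$ with
real coefficients we put
\[
\|F\|^2=\sum_n\frac{f(n)^2}{n},\qquad\text{so that}\qquad\sum_n|f(n)|\le X\|F\|.
\]
We quote only the estimates of Chebyshev and Mertens and textbook properties of
$\zeta(s)$, for which see \cite[Chapters 12, 15 and 17]{Da}. These include
\begin{equation}\label{count}
N(2T)-N(T)=\frac T{2\pi}(L+O(1)),\qquad
\sum_{\rho'}\frac1{1+(t-\gamma')^2}\ll\log(|t|+2),
\end{equation}
and, for $\half<\Re s\le\frac32$ and $T\le\Im s\le2T$,
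\begin{equation}\label{hadamard}
\Re\frac{\zeta'}{\zeta}(s)=\sum_{\rho'}\Re\frac1{s-\rho'}-\frac L2+O(1).
\end{equation}

Our first lemma is a crude form of the Landau--Gonek formula \cite{Gonek93}, with its
usual consequence for mean squares (compare \cite[Section 3]{BFM}). We include the proof.

\begin{lemma}\label{lemLandau}
For distinct positive integers $m,n\le T$,
\begin{equation}\label{landau}
\sum_{T<\gamma\le2T}m^{-\rho}n^{-\overline\rho}
=-\frac T{2\pi}\Big(\frac{\Lambda(m/n)}m+\frac{\Lambda(n/m)}n\Big)+O(L^2).
\end{equation}
If $F$ is as above and $2\le X\le T^{1/4}$, then
\begin{equation}\label{meansquare}
\sum_{T<\gamma\le2T}|F(\rho)|^2=\frac T{2\pi}\big(L+O(\log X)\big)\|F\|^2.
\end{equation}
\end{lemma}

\begin{proof}
By conjugation we may suppose that $r=n/m>1$. The summand in \eqref{landau} is
$r^\rho/n$, so we must show that $\sum r^\rho=-\frac T{2\pi}\Lambda(r)+O(nL^2)$.
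Integrate $\frac1{2\pi i}\frac{\zeta'}\zeta(s)r^s$ around a rectangle with vertical
sides $\Re s=-1$ and $\Re s=1+1/L$, and with horizontal sides at heights $T+O(1)$ and
$2T+O(1)$ on which $\zeta'/\zeta\ll L^2$. The horizontal sides and the change of heights
cost $O(rL^2)$. On the left the functional equation gives
\[
\frac{\zeta'}\zeta(-1+it)=-\log\frac t{2\pi}+\sum_q\Lambda(q)q^{-2+it}+O(1/t),
\]
so that side contributes $O(1+L/\log r)=O(nL)$. On the right we integrate the Dirichlet
series termwise. The term $q=r$, if present, gives $-\frac T{2\pi}\Lambda(r)+O(L)$, and
the others give
\[
\ll\sum_{q\ne r}\frac{\Lambda(q)(r/q)^{1+1/L}}{|\log(r/q)|}
\ll rL+L\sum_{\substack{r/2\le q\le2r\\q\ne r}}\frac n{|n-mq|}\ll nL^2.
\]
This proves \eqref{landau}. Together with \eqref{count}, it shows that the left side of
\eqref{meansquare} is
\[
\frac T{2\pi}(L+O(1))\|F\|^2-\frac T\pi\sum_{qn\le X}\frac{\Lambda(q)f(n)f(qn)}{qn}
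+O(L^2X^2\|F\|^2).
\]
The middle sum is $O(\|F\|^2\log X)$, because $2|f(n)f(qn)|\le f(n)^2+f(qn)^2$,
$\sum_{q\le X}\Lambda(q)/q\ll\log X$ and $\sum_{q\mid m}\Lambda(q)=\log m$.
\end{proof}

The second lemma draws two conclusions from one explicit formula of Selberg's type, a
variant of \cite[Lemma 1]{Sound}. Define
\[
Q_z(s)=\sum_{q\le z}\frac{\Lambda(q)}{q^s}\Big(1-\frac{\log q}{\log z}\Big),\qquad
R_z(s)=\sum_{q\le z}\frac{\Lambda(q)}{q^s\log q}\Big(1-\frac{\log q}{\log z}\Big),
\]
so that $R_z'=-Q_z$, and let
\[
\phi(w)=2\int_0^1(1-u)e^{-uw}\,du=\frac2w-\frac{2(1-e^{-w})}{w^2},\qquad
K(v)=\Re\phi\big(\tfrac1{10}+iv\big).
\]
Then $K$ is the Fourier transform of $\max(1-|u|,0)e^{-|u|/10}$, so it is the
convolution of the Fej\'er kernel with a Poisson kernel. Also $|\phi(w)-1|\le|w|/3$ when
$\Re w\ge0$. These two facts give, for real $v$,
\begin{equation}\label{Kbounds}
K(v)\gg\frac1{1+v^2},\qquad K(v)\ge\frac{29}{30}-\frac{|v|}3.
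\end{equation}
In particular $K$ is positive.

\begin{lemma}\label{lemExplicit}
Let $2\le z\le T$ and $T<\gamma\le2T$. Then
\begin{equation}\label{zerosum}
\sum_{\rho'}K\big((\gamma-\gamma')\log z\big)
=\frac1{\log z}\Big(L-2\Re Q_z\Big(\rho+\frac1{10\log z}\Big)+O(1)\Big).
\end{equation}
If $\rho$ is simple, then also
\begin{equation}\label{logder}
\log|\zeta'(\rho)|=\log\log z+\Re R_z(\rho)
+O\Big(\frac L{\log z}+\sum_{\rho'\ne\rho}\frac1{(\gamma-\gamma')^2\log^2z}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Take $s$ as in \eqref{hadamard}. Since
$\frac1{2\pi i}\int_{(2)}Y^ww^{-2}\,dw=\max(\log Y,0)$ for $Y>0$, we have
\[
Q_z(s)=-\frac1{2\pi i}\int_{(2)}\frac{\zeta'}\zeta(s+w)\frac{z^w-1}{w^2\log z}\,dw.
\]
Move the contour to the far left, through paths on which
$\frac{\zeta'}{\zeta}(s+w)\ll\log^2|w|$. The pole and the trivial zeros of $\zeta$
contribute $O(1)$, and so
\begin{equation}\label{explicit}
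\frac{\zeta'}\zeta(s)+Q_z(s)=\sum_{\rho'}\frac{1-z^{\rho'-s}}{(s-\rho')^2\log z}+O(1).
\end{equation}
Subtracting the real part of this from \eqref{hadamard}, with $s=\rho+1/(10\log z)$,
gives \eqref{zerosum}.

Next put $s=\rho+u$ and integrate the real part of \eqref{explicit} over
$\varepsilon\le u\le1$, where $\varepsilon$ is small. The left side gives
$-\log|\zeta(\rho+\varepsilon)|+\Re R_z(\rho+\varepsilon)+O(1)$. On the right, the term
$\rho'=\rho$ gives
\[
\int_{\varepsilon\log z}^{\log z}\frac{1-e^{-v}}{v^2}\,dv=-\log(\varepsilon\log z)+O(1).
\]
As $\varepsilon\to0$, a term with $d=\gamma-\gamma'\ne0$ tends to
\[
\Re\int_0^1\frac{1-z^{-u-id}}{(u+id)^2\log z}\,du
=-\frac1{(1+d^2)\log z}+O\Big(\frac1{d^2\log^2z}\Big).
\]
Sum these terms using \eqref{count}. Since
$\zeta(\rho+\varepsilon)/\varepsilon\to\zeta'(\rho)$, we obtain \eqref{logder}.
\end{proof}

\section{Proof of Theorem \ref{main}}

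\subsection{The lower bound principle}

Fix a real number $k$, and set
\[
x=T^{3/4},\qquad y=T^\theta,
\]
where $0<\theta\le1/40$ is a sufficiently small constant, to be chosen in terms of $k$.
We take $T$ large in terms of $k$ and $\theta$. Implied constants may depend on $k$, but
depend on $\theta$ only where indicated.

For $j\ge1$ let $I_j$ be the set of primes in $(y^{4^{-j}},y^{4^{1-j}}]$. These sets
partition the primes up to $y$, and Mertens' estimate gives $\sum_{p\in I_j}1/p\ll1$
uniformly in $j$. Define
\[
P_j(s)=\sum_{p\in I_j}\frac1{p^s},\qquad P(s)=\sum_{p\le y}\frac1{p^s},\qquad
A(s)=\prod_{j\ge1}\Big(1+\frac{kP_j(s)}{2^j}\Big)^{2^j}=\sum_n\frac{a(n)}{n^s}.
\]
All but finitely many factors equal $1$. As $\sum_j2^j4^{1-j}=4$, the coefficients $a(n)$
are supported on integers $n\le y^4$ with no prime factor exceeding $y$. The inequality
$|1+w|^2\le\exp(2\Re w+|w|^2)$ shows that, for every $s$,
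\begin{equation}\label{Aupper}
|A(s)|^2\le\exp\Big(2k\Re P(s)+k^2\sum_j2^{-j}|P_j(s)|^2\Big).
\end{equation}

To each zero with $T<\gamma\le2T$ we attach the non-negative numbers
\[
S(\rho)=\sum_{\rho'}K\big((\gamma-\gamma')\log x\big),\qquad
D(\rho)=|R_y(\rho)-P(\rho)|^2+\sum_j2^{-j}|P_j(\rho)|^2.
\]
The following pointwise bound takes the place of H\"older's inequality.

\begin{lemma}\label{lemPrinciple}
If $S(\rho)\le9/5$ and $D(\rho)\le C$, then $\rho\in\cF(T)$ and
\[
|\zeta'(\rho)|^{2k}\gg_{\theta,C}L^{2k}|A(\rho)|^2.
\]
\end{lemma}

\begin{proof}
Let $\rho'$ be any other member of the list of zeros, possibly a second copy of $\rho$,
and put $v=(\gamma-\gamma')\log x$. By \eqref{Kbounds},
\[
\frac95\ge K(0)+K(v)\ge\frac{29}{15}-\frac{|v|}3,
\]
so $|v|\ge2/5$, that is, $|\gamma-\gamma'|\ge8/(15L)$. Hence $\rho$ is simple and lies
in $\cF(T)$. It also follows that $v^{-2}\ll K(v)$, so
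\[
\sum_{\rho'\ne\rho}\frac1{(\gamma-\gamma')^2\log^2y}\ll_\theta S(\rho)\ll1.
\]
Now \eqref{logder} with $z=y$ gives $\log|\zeta'(\rho)|=\log L+\Re P(\rho)+O_{\theta,C}(1)$.
Multiply by $2k$, exponentiate, and compare with \eqref{Aupper}.
\end{proof}

By \eqref{meansquare}, the total weight of the zeros is
\begin{equation}\label{mass}
M:=\sum_{T<\gamma\le2T}|A(\rho)|^2=(1+O(\theta))\frac{TL}{2\pi}\|A\|^2,
\end{equation}
so $M\asymp TL\|A\|^2$ for small $\theta$. Give each of these zeros the probability
$|A(\rho)|^2/M$, and write $\E$ for the resulting expectation. We need three estimates.

\begin{proposition}\label{propMass}
We have $\|A\|^2\gg(\log y)^{k^2}$.
\end{proposition}

\begin{proposition}\label{propD}
Let $H(s)=\sum_{q\le y}b(q)q^{-s}$, where $-1\le b(q)\le1$ and $\sum_p|b(p)|/p\ll1$.
Then $\E|H(\rho)|^2\ll1$. In particular $\E D(\rho)\ll1$.
\end{proposition}

\begin{proposition}\label{propS}
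We have $\E S(\rho)\le\frac{19}{12}+O(\theta)$.
\end{proposition}

Granting these, fix $\theta$ so small that $\E S(\rho)\le8/5$. By Markov's inequality,
the event $S(\rho)>9/5$ has probability at most $8/9$, and for a suitable $C=C(k)$ the
event $D(\rho)>C$ has probability at most $1/90$. The zeros to which Lemma
\ref{lemPrinciple} applies therefore have total weight at least $M/10$. Summing over
them, and using \eqref{mass} and Proposition \ref{propMass}, we get
\[
\sum_{\rho\in\cF(T)}|\zeta'(\rho)|^{2k}\gg L^{2k}M\gg TL^{(k+1)^2}.
\]
This is the first assertion of Theorem \ref{main}. The second follows on replacing $T$
by $T/2$ and dividing by $N(T)\ll TL$. It remains to prove the propositions.

\subsection{Proof of Proposition \ref{propMass}}

Let $\Omega_j(n)$ count the prime factors of $n$ in $I_j$, with multiplicity. If $n$ has
no prime factor exceeding $y$, the multinomial theorem gives
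\begin{equation}\label{coeff}
a(n)=\prod_{p^h\|n}\frac{k^h}{h!}\ \prod_{j\ge1}\ \prod_{0\le i<\Omega_j(n)}
\max\Big(1-\frac i{2^j},\,0\Big).
\end{equation}
Thus $\|A\|^2=\prod_jV_j$, where $V_j\ge1$ is the sum of $a(n)^2/n$ over the $n$ composed
of primes in $I_j$. If such an $n$ is a product of $r$ distinct primes, then
\eqref{coeff} shows that $a(n)^2\ge k^{2r}(1-2^{-j}r(r-1))$. Here $r(r-1)$ counts the
ordered pairs of distinct primes dividing $n$. Keeping only squarefree $n$, we find
\[
V_j\ge\Big(1-2^{-j}\Big(\sum_{p\in I_j}\frac{k^2}p\Big)^2\Big)
\prod_{p\in I_j}\Big(1+\frac{k^2}p\Big)
=\prod_{p\in I_j}\Big(1+\frac{k^2}p\Big)+O(2^{-j}).
\]
Since $V_j\ge1$, this implies $\prod_{p\in I_j}(1+k^2/p)\le(1+O(2^{-j}))V_j$.
Multiplying over $j$ gives $\|A\|^2\gg\prod_{p\le y}(1+k^2/p)\gg(\log y)^{k^2}$. \qed

\subsection{Proof of Proposition \ref{propD}}

By \eqref{coeff}, for all $p$, $m$ and $h\ge0$,
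\begin{equation}\label{submult}
|a(p^hm)|\le\frac{|k|^h}{h!}|a(m)|\le e^{|k|}|a(m)|.
\end{equation}
Write $[q,q']$ for the least common multiple. Each of $[q,q']/q$ and $[q,q']/q'$ is $1$
or a prime power. So, putting $n=[q,q']m$ and using \eqref{submult}, we get
\[
\|HA\|^2=\sum_{q,q'\le y}b(q)b(q')\sum_{n:\,[q,q']\mid n}\frac{a(n/q)a(n/q')}n
\ll\|A\|^2\sum_{q,q'\le y}\frac{|b(q)b(q')|}{[q,q']}.
\]
Separating the coprime pairs from the others, we see that the last sum is at most
\[
\Big(\sum_{q\le y}\frac{|b(q)|}q\Big)^2+\sum_{p\le y}\frac{|b(p)|}p
+\sum_p\sum_{h\ge2}\frac{2h}{p^h}\ll1.
\]
As $HA$ has length at most $y^5\le T^{1/4}$, the bound $\E|H(\rho)|^2\ll1$ follows from
\eqref{meansquare} and \eqref{mass}.

The hypotheses hold for $H=P_j$, uniformly in $j$. They also hold for $H=R_y-P$, for
which $b(p)=-\log p/\log y$. Hence $\E D(\rho)\ll1$. \qed

\subsection{Proof of Proposition \ref{propS}}

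By \eqref{zerosum} with $z=x$,
\begin{equation}\label{ES}
\E S(\rho)=\frac43-\frac2{\log x}\Re\sum_{q\le x}c(q)\,\E q^{-\rho}+O\Big(\frac1L\Big),
\qquad 0\le c(q)\le\Lambda(q)\Big(1-\frac{\log q}{\log x}\Big).
\end{equation}
The primes $p\le y$ contribute $O(\log y)$ to the sum over $q$, by the Cauchy--Schwarz
inequality and Proposition \ref{propD} with $H(s)=\sum_{p\le y}c(p)p^{-s}/\log y$. Their
higher powers contribute $\ll\sum_{p\le y}(\log p)/p\ll\log y$, trivially. These terms
therefore change $\E S(\rho)$ by $O(\theta)$.

Every remaining $q$ is a power of a prime exceeding $y$, and so is coprime to $mn$
whenever $a(m)a(n)\ne0$. In that case $n/(qm)$ is not an integer, and $qm/n$ is a prime
power only if $m=n$. Since $qm\le xy^4\le T$, formula \eqref{landau} gives
\[
M\,\E q^{-\rho}=\sum_{m,n}a(m)a(n)\sum_{T<\gamma\le2T}(qm)^{-\rho}n^{-\overline\rho}
=\Big(-\frac T{2\pi}\frac{\Lambda(q)}q+O(L^2y^8)\Big)\|A\|^2.
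\]
By \eqref{mass}, this says that
\[
-\E q^{-\rho}=(1+O(\theta))\frac{\Lambda(q)}{qL}+O\Big(\frac{Ly^8}T\Big).
\]
The last error contributes $O(xy^8/T)=O(T^{-1/20})$ to \eqref{ES}. For the main term,
partial summation from $\sum_{q\le u}\Lambda(q)/q=\log u+O(1)$ gives
\[
\sum_{q\le x}\frac{c(q)\Lambda(q)}q
\le\sum_{q\le x}\frac{\Lambda(q)\log q}q\Big(1-\frac{\log q}{\log x}\Big)
=\frac{\log^2x}6+O(\log x).
\]
Altogether
\[
\E S(\rho)\le\frac43+\frac{\log x}{3L}+O(\theta)=\frac{19}{12}+O(\theta).
\]
This proves Proposition \ref{propS}, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BEN} K. Benli, E. Elma and N. Ng, \emph{A discrete mean value of the Riemann
zeta function}, arXiv:2311.13554.

\bibitem{BFM} H. M. Bui, A. Florea and M. B. Milinovich, \emph{Negative discrete moments
of the derivative of the Riemann zeta-function}, arXiv:2310.03949.

\bibitem{Cicek} F. \c{C}i\c{c}ek, \emph{On the logarithm of the Riemann zeta-function
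near the nontrivial zeros}, arXiv:2007.10533.

\bibitem{Da} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{FG} A. Fazzari and M. Gerspach, \emph{The third moment of the logarithm of zeta
and a twisted pair correlation conjecture}, preprint, 2024.

\bibitem{Gao} P. Gao, \emph{Sharp lower bounds for moments of $\zeta'(\rho)$},
arXiv:2106.03057.

\bibitem{GZ} P. Gao and L. Zhao, \emph{Lower bounds for negative moments of
$\zeta'(\rho)$}, Mathematika \textbf{69} (2023); arXiv:2208.06922.

\bibitem{Gonek84} S. M. Gonek, \emph{Mean values of the Riemann zeta-function and its
derivatives}, Invent. Math. \textbf{75} (1984), 123--141.

\bibitem{Gonek89} S. M. Gonek, \emph{On negative moments of the Riemann zeta-function},
Mathematika \textbf{36} (1989), 71--88.

\bibitem{Gonek93} S. M. Gonek, \emph{An explicit formula of Landau and its applications
to the theory of the zeta-function}, Contemp. Math. \textbf{143} (1993), 395--413.

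\bibitem{Harper} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann
zeta function}, arXiv:1305.4618.

\bibitem{HLZ} W. Heap, J. Li and J. Zhao, \emph{Lower bounds for discrete negative
moments of the Riemann zeta function}, Algebra Number Theory \textbf{16} (2022);
arXiv:2003.09368.

\bibitem{HS} W. Heap and K. Soundararajan, \emph{Lower bounds for moments of zeta and
$L$-functions revisited}, Mathematika \textbf{68} (2022); arXiv:2007.13154.

\bibitem{Hejhal} D. A. Hejhal, \emph{On the distribution of $\log|\zeta'(1/2+it)|$}, in
Number Theory, Trace Formulas and Discrete Groups, Academic Press, 1989, 343--370.

\bibitem{Inoue} S. Inoue, \emph{Small gaps between consecutive zeros of the Riemann
zeta-function}, arXiv:2604.05733.

\bibitem{Kirila} S. Kirila, \emph{An upper bound for discrete moments of the derivative
of the Riemann zeta-function}, Mathematika \textbf{66} (2020); arXiv:1804.08826.

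\bibitem{Lam} Y. Lamzouri, \emph{Isolated zeros of the Riemann zeta function and zeros of
linear combinations of Dirichlet $L$-functions}, arXiv:2610.26841.

\bibitem{Mil} M. B. Milinovich, \emph{Upper bounds for moments of $\zeta'(\rho)$}, Bull.
Lond. Math. Soc. \textbf{42} (2010); arXiv:0806.0786.

\bibitem{MN} M. B. Milinovich and N. Ng, \emph{Lower bounds for moments of
$\zeta'(\rho)$}, Int. Math. Res. Not. IMRN (2014), 3190--3216.

\bibitem{Mont} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta
function}, Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

\bibitem{MO} H. L. Montgomery and A. M. Odlyzko, \emph{Gaps between zeros of the zeta
function}, Colloq. Math. Soc. J\'anos Bolyai \textbf{34} (1984), 1079--1106.

\bibitem{Ng} N. Ng, \emph{The fourth moment of $\zeta'(\rho)$}, Duke Math. J.
\textbf{125} (2004), 243--266.

\bibitem{RS} M. Radziwi{\l}{\l} and K. Soundararajan, \emph{Moments and distribution of
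central $L$-values of quadratic twists of elliptic curves}, Invent. Math. \textbf{202}
(2015), 1029--1068.

\bibitem{Sound} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of
Math. (2) \textbf{170} (2009), 981--993.

\end{thebibliography}

\end{document}
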